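# A counting proof of the independence and colouring bounds for locally sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhawan bounded the independence number and the correspondence chromatic number of graphs whose neighbourhoods contain few $r$-cliques. We give a short, self-contained proof by counting colourings. It uses no local lemma, concentration inequality or local occupancy theorem. It also removes the upper bound on $r$, and a factor of up to $2$ from the colouring bound.

## 1. Introduction

Logarithms are natural, and $G$ is a graph on $n$ vertices. A graph is *$(k,r)$-sparse* if it has at most $k$ cliques on $r$ vertices. We call $G$ *$(k,r)$-locally-sparse* if every $G[N(v)]$ is $(k,r)$-sparse.

A *correspondence cover* of $G$ consists of disjoint finite lists $L(v)$ of colours and, for each edge $uv$, a matching between $L(u)$ and $L(v)$. Matched colours *conflict*. A *colouring* chooses one colour from each list so that no two chosen colours conflict. The least $q$ such that every cover with lists of size at least $q$ has a colouring is $\chi_c(G)$. List colouring is a special case, and $n/\alpha(G)\le\chi(G)\le\chi_c(G)$.

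### Previous results

Let $G$ have maximum degree $\Delta$, and put
$$\eta=\varepsilon+\frac{r\log\log\Delta}{\log\Delta}.$$
Suppose that $G$ is $(\Delta^{\varepsilon r},r)$-locally-sparse, that $\varepsilon,\eta\in[0,1]$, and that $3\le r\le\rho\log\log\Delta/\log\log\log\Delta$ for a small constant $\rho$. Dhawan [7, Theorems 1.4 and 1.6, Corollary 1.11] proved
$$\alpha(G)\ge(1-o(1))\frac n{\eta\Delta},\qquad \chi_c(G)\le(1+o(1))\min\Big\{2,\frac{1+\varepsilon}{1-\varepsilon}\Big\}\eta\Delta .$$
He also proved versions for local list sizes and for the hard-core model.

For $K_{r+1}$-free graphs, with $\varepsilon=0$, these orders of magnitude are due to Shearer [14] for $\alpha$ and to Johansson for list colouring. Molloy [12] and Bernshteyn [1] simplified Johansson's proof, and Bernshteyn extended it to $\chi_c$. Bonamy, Kelly, Nelson and Postle [3] gave a local version. Davies, Kang, Pirot and Sereni [5] obtained the bound $(1+o(1))(r-2)\Delta\log\log\Delta/\log\Delta$.

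In 2026, OpenAI removed the $\log\log$ factor from Shearer's bound for clique-free graphs, and Kang refined the dependence on $r$. See [4] for an account and a fractional version. Another OpenAI preprint gives $\chi_c=O_F(\Delta/\log\Delta)$ when a fixed subgraph $F$ is forbidden; see the account in [6]. We neither use nor recover these results. In our setting $r$ may grow with $\Delta$, and cliques of size about $\Delta^\varepsilon$ may occur.

### Results

In the following theorems, $\mu>0$ is fixed and $G$ has maximum degree at most $\Delta$. We take $\Delta$ sufficiently large in terms of $\mu$ only, or in terms of $\mu$ and $\lambda$ in Theorem 3.

**Theorem 1.** *Let $r\ge2$ and $\varepsilon\ge0$. If $G$ is $(\Delta^{\varepsilon r},r)$-locally-sparse, then*
$$\chi_c(G)\le(1+\mu)\eta\Delta,\qquad\text{and hence}\qquad\alpha(G)\ge\frac n{(1+\mu)\eta\Delta}.$$

**Theorem 2.** *Write $d_v=\deg v$. Suppose each $G[N(v)]$ is $(d_v^{\varepsilon_vr_v},r_v)$-sparse, where $r_v\ge2$ and $\varepsilon_v\ge0$. Put $\eta_v=\varepsilon_v+r_v\log\log d_v/\log d_v$. A correspondence cover has a colouring if every vertex satisfies one of the following:*

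- *(a) $d_v\ge\Delta^{\varepsilon_v}(\log\Delta)^{r_v}$ and $|L(v)|\ge(1+\mu)\eta_vd_v$;*
- *(b) $d_v\ge\log^2\Delta$ and $|L(v)|\ge(2+\mu)\eta_vd_v$.*

**Theorem 3.** *Fix $\lambda>0$ and let $G$ be as in Theorem 1. Choose an independent set $I$ with probability proportional to $\lambda^{|I|}$. Then $\mathbb E|I|\ge n/((1+\mu)\eta\Delta)$.*

Theorem 1 contains Dhawan's main theorem. It drops the factor $\min\{2,(1+\varepsilon)/(1-\varepsilon)\}$ and the upper bound on $r$; extending the range of $r$ was left open in [7]. Theorem 2(a) implies [7, Theorem 1.9], which assumes larger degrees and lists. Theorem 2(b) improves the constant $30$ in [7, Theorem 1.10] to $2$. Theorem 3 contains [7, Theorem 2.2].

### What is new in the proof

The proof in [7] establishes a Ramsey-type lemma by a delicate induction, estimates partition functions, and optimises local occupancy parameters. It then invokes colouring theorems from [3] and [5]. These in turn need a random partial colouring, concentration, the lopsided local lemma, and a separate step to finish the colouring. Here two elementary lemmas and one induction replace all of this, and no outside result is invoked.

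The induction is Rosenfeld's counting method [13], in the form used for graphs with few or no triangles by Hurley and Pirot [10] and Martinsson [11]; see also [2]. Their arguments use the fact that the neighbours of a vertex can be recoloured almost independently. That is not available when neighbourhoods are dense.

The new step is a deterministic recolouring. Consider ordinary colourings, and suppose we want to free a colour $x$ at a vertex $v$. Give each neighbour coloured $x$ its smallest other available colour. Each fibre of this map corresponds to the independent sets of an induced subgraph of $G[N(v)]$. Shearer's observation [14] now applies: either there are few such sets, or most of them are large. Applying that observation one colour at a time is an idea from Molloy [12], who used it for partial colourings.

## 2. Two lemmas

The first lemma combines a weak form of the Erdős–Szekeres bound [9] with an averaging argument that goes back to Erdős [8].

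**Lemma 4.** *Let $t\ge1$ and $r\ge2$. A $(t^r,r)$-sparse graph $F$ has at most $t(\alpha(F)+1)^{r-1}$ vertices.*

*Proof.* Put $a=\alpha(F)$ and $R=(a+1)^{r-1}$. A $K_r$-free graph with independence number at most $a$ has fewer than $(a+1)^{r-1}$ vertices. Indeed, this is trivial for $r=1$. For $r\ge2$, induction shows that each closed neighbourhood has at most $(a+1)^{r-2}$ vertices, and the at most $a$ closed neighbourhoods of a maximal independent set cover the graph.

Suppose $F$ has $m>R$ vertices. A uniformly random set of $R$ vertices always contains an $r$-clique. It contains any given $r$-clique with probability at most $(R/m)^r$. Thus $1\le t^r(R/m)^r$, so $m\le tR$. ∎

The second lemma is a numerical estimate. Given $\delta>0$, $t\ge1$, $r\ge2$ and $1<M\le d$ with $d$ large, define
$$s=\frac{\log M}{(1+\delta)\big(\log t+(r-1)\log\log d\big)},\qquad\text{so that}\qquad s\le(r-1)s\le\frac{\log d}{\log\log d}.\tag{1}$$

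**Lemma 5.** *Let $d$ be sufficiently large in terms of $\delta,\lambda\in(0,1]$. If $a\ge0$ and $|X|\le\max\{s,1\}\,t(a+1)^{r-1}$, then $X$ has at most $M+(1+\lambda)^a/d$ subsets of size less than $s$.*

*Proof.* If $s\le1$, only the empty set is counted. Otherwise, with $R=t(a+1)^{r-1}\ge1$, the count is at most
$$\sum_{0\le m<s}\frac{(sR)^m}{m!}\le e^sR^s=\big(et(a+1)^{r-1}\big)^s=:f(a).$$
Define $A$ by $(1+\lambda)^A=d^2$. For large $d$ we have $1+\log(A+1)\le(1+\delta)\log\log d$, so $f(A)\le M$ by the definition of $s$. This settles $a\le A$. For $a\ge A$, (1) gives
$$(\log f)'(a)=\frac{(r-1)s}{a+1}\le\frac{\log d}{A}<\log(1+\lambda).$$
Hence $f(a)\le M(1+\lambda)^{a-A}\le(1+\lambda)^a/d$. ∎

## 3. Counting colourings

**Proposition 6.** *Let $\Delta$ be sufficiently large in terms of $\delta\in(0,1]$, and put $\ell=\log\Delta$. Take a correspondence cover of $G$. Suppose each vertex $v$ has parameters $d\ge\deg v$, $t\ge1$ and $r\ge2$, which may depend on $v$, such that $\ell^2\le d\le\Delta$, the graph $G[N(v)]$ is $(t^r,r)$-sparse, and*
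$$|L(v)|\ge(1+\delta)^3\,d\;\frac{\log t+(r-1)\log\log d}{\log(d/\ell)}.\tag{2}$$
*Then the cover has at least $\ell^n$ colourings.*

*Proof.* Fix a linear order on each list. Let $\mathcal C(U)$ be the set of colourings of $G[U]$, so $|\mathcal C(\emptyset)|=1$. For $c\in\mathcal C(U)$ and any vertex $u$, let $L_c(u)$ be the set of colours in $L(u)$ that conflict with no colour used by $c$. This set depends only on the colours of the neighbours of $u$.

We prove by induction on $|U|$ that
$$|\mathcal C(U\cup\{v\})|\ge\ell\,|\mathcal C(U)|\qquad\text{for all }v\notin U.$$
Fix $U$ and $v$. By induction $\mathcal C=\mathcal C(U)$ is nonempty. Choose $c\in\mathcal C$ uniformly at random. We must show that $\mathbb E|L_c(v)|\ge\ell$.

Let $d,t,r$ be the parameters of $v$, put $M=d/(\ell\log d)$, and define $s$ by (1). Since $d/\ell\ge\sqrt d$ and $d$ is large, $\log(d/\ell)\le(1+\delta)\log M$. So (2) gives
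$$|L(v)|\ge(1+\delta)\,d/s.\tag{3}$$

**Step 1: many colours are light.** For $x\in L(v)$, let $S_x(c)$ be the set of vertices $u\in N(v)\cap U$ whose colour conflicts with $x$. These sets are disjoint for different $x$. Call $x$ *light in $c$* if
$$\sum_{u\in S_x(c)}\Big(\frac1s+\frac1{|L_c(u)|}\Big)<1.$$
For $u\in U$, each colouring of $U\setminus\{u\}$ that extends to $u$ contributes exactly $1$ to $\sum_{c\in\mathcal C}1/|L_c(u)|$. By induction,
$$\mathbb E\frac1{|L_c(u)|}\le\frac{|\mathcal C(U\setminus\{u\})|}{|\mathcal C|}\le\frac1\ell .$$
The number of colours that are not light is at most the sum of $1/s+1/|L_c(u)|$ over $u\in N(v)\cap U$. Therefore
$$\sum_{x\in L(v)}\mathbb P(x\text{ is light})\ge|L(v)|-\frac ds-\frac d\ell.\tag{4}$$

In Steps 2 and 3 we fix $x\in L(v)$ and prove
$$\mathbb P(x\text{ is light})\le M\,\mathbb P\big(x\in L_c(v)\big)+\frac sd.\tag{5}$$
If $s\le1$, a light colour has $S_x(c)=\emptyset$ and so lies in $L_c(v)$. We may thus assume $s>1$.

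Let $W$ be the set of $u\in N(v)\cap U$ whose list contains a colour conflicting with $x$, and call that colour $x_u$. Let $\mathcal B=\{b\in\mathcal C:x\in L_b(v)\}$. For $b\in\mathcal B$ and integers $1\le j\le s$, define
$$F_j(b)=\big\{u\in W:\ x_u\in L_b(u),\text{ and }b(u)\text{ is the }j\text{th smallest colour of }L_b(u)\setminus\{x_u\}\big\}.$$
Put $a(b)=\max_j\alpha(G[F_j(b)])$. (For ordinary and list colouring, only $j=1$ is needed.)

**Step 2: $a(b)$ is rarely large.** Fix $j$. Given $b\in\mathcal B$ and an independent set $T$ of $G[F_j(b)]$, recolour each $u\in T$ with $x_u$. The result is a colouring $c\in\mathcal C$.

This colouring determines $(b,T)$. Indeed, $T=S_x(c)$, and $b=c$ outside $T$. For $u\in T$, no neighbour of $u$ was recoloured, so $b(u)$ is the $j$th smallest colour of $L_c(u)\setminus\{x_u\}$.

Hence $\sum_{b\in\mathcal B}2^{\alpha(G[F_j(b)])}\le|\mathcal C|$. Summing over $j$ gives
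$$\sum_{b\in\mathcal B}2^{a(b)}\le s\,|\mathcal C|.\tag{6}$$

**Step 3: a light colour can be freed.** Suppose $x$ is light in $c$. List $S=S_x(c)$ as $u_1,\dots,u_m$ in nondecreasing order of $|L_c(u_i)|$. Lightness gives $m<s$. It also gives $|L_c(u_i)|\ge i+1$, because
$$\frac i{|L_c(u_i)|}\le\sum_{h\le i}\frac1{|L_c(u_h)|}<1.$$
Let $b=c$ outside $S$. For $i=1,\dots,m$ in turn, let $b(u_i)$ be the smallest colour of $L_c(u_i)\setminus\{x_{u_i}\}$ that conflicts with none of $b(u_1),\dots,b(u_{i-1})$. There are at least $i$ candidates and at most $i-1$ are excluded, so this is possible. We obtain $b\in\mathcal B$.

We claim that $S\subseteq\bigcup_jF_j(b)$. Let $u\in S$. No new colour conflicts with a colour used by $c$, so $x_u=c(u)\in L_b(u)$. Now consider a colour of $L_b(u)\setminus\{x_u\}$ smaller than $b(u)$. By the choice of $b(u)$, it is not in $L_c(u)$. It therefore conflicts with $c(w)$ for some $w\in S\setminus\{u\}$. There are at most $m-1$ such colours, so $u\in F_j(b)$ for some $j\le m<s$. This proves the claim.

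The pair $(b,S)$ determines $c$. By Lemma 4, $|\bigcup_jF_j(b)|\le st(a(b)+1)^{r-1}$. So Lemma 5, with $\lambda=1$, bounds the number of possible sets $S$ for each $b$. Using (6), the number of colourings in which $x$ is light is at most
$$\sum_{b\in\mathcal B}\Big(M+\frac{2^{a(b)}}d\Big)\le M|\mathcal B|+\frac sd|\mathcal C|.$$
This proves (5).

**Step 4: summing over colours.** Sum (5) over $x$, and use (4), (3) and $\ell\ge\log d$:
$$M\,\mathbb E|L_c(v)|\ \ge\ |L(v)|\Big(1-\frac sd\Big)-\frac ds-\frac d\ell\ \ge\ \frac{\delta d}s-2-\frac d{\log d}.$$
By (1), $d/s\ge d\log\log d/\log d$. For large $d$ the right side is therefore at least $d/\log d=M\ell$. This completes the induction. ∎

## 4. Deduction of Theorems 1 and 2

Apply Proposition 6 with $\delta$ small in terms of $\mu$ and with $t=d^\varepsilon$. Take $d=\Delta$ for Theorem 1, and $(d,\varepsilon,r)=(d_v,\varepsilon_v,r_v)$ for Theorem 2. With $y=\log d$, the fraction in (2) is
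$$Q=\frac{\varepsilon y+(r-1)\log y}{y-\log\ell}.$$
We compare it with $\eta=\varepsilon+(r\log y)/y$. All $o(1)$ terms below are uniform as $\Delta\to\infty$.

*Theorem 1.* Here $y=\ell$, so $Q\le(1+o(1))\eta$. Rounding the list size up is harmless, since $\eta\Delta\to\infty$.

*Theorem 2(b).* Here $y\ge2\log\ell$, so $Q\le2\eta$.

*Theorem 2(a).* Here $y\ge\varepsilon\ell+r\log\ell$. In particular $d\ge\ell^2$ and $(r-1)/(y-\log\ell)\le r/y$. Thus
$$Q\le\eta+\frac{\varepsilon\log\ell}{y-\log\ell}.$$
If $y\ge\sqrt\ell$, the last term is $o(1)\varepsilon$. Otherwise it is at most $(\log\ell)/\ell=o(1/y)$. In both cases $Q\le(1+o(1))\eta$. ∎

**Average degree.** The bound [7, Theorem 1.3] follows by the deletion argument given there. Suppose $G$ has large average degree $d$ and at most $nd^{\varepsilon r}/(r+1)$ copies of $K_{r+1}$. By Markov's inequality, at least $n/3$ vertices have degree at most $3d$ and lie in at most $3d^{\varepsilon r}$ copies. Apply Theorem 1 to the graph they induce, with $\Delta=3d$ and with $\varepsilon+\log3/\log(3d)$ in place of $\varepsilon$. This gives $\alpha(G)\ge(1-o(1))n/(9\eta d)$, where $\eta=\varepsilon+r\log\log d/\log d$.

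## 5. Proof of Theorem 3

This is Shearer's conditioning argument [14], combined with our two lemmas. The derivative of $\mathbb E|I|$ with respect to $\log\lambda$ is $\operatorname{Var}|I|\ge0$, so we may assume $\lambda\le1$. Take $\delta$ small in terms of $\mu$. Define $s$ by (1) with $d=\Delta$, $t=\Delta^\varepsilon$ and $M=\Delta/\log\Delta$.

Fix $v$ and condition on $J=I\setminus N[v]$. Let $F$ be the graph induced by the neighbours of $v$ that have no neighbour in $J$. The possible values of $I\cap N[v]$ are $\{v\}$ and the independent sets of $F$. Each such set $T$ has conditional probability $\lambda^{|T|}/Z$, where the normalising constant satisfies $Z\ge(1+\lambda)^{\alpha(F)}$. Lemmas 4 and 5, with $X=V(F)$, give
$$\mathbb P\big(|I\cap N(v)|<s\mid J\big)\le\frac{\lambda+M+(1+\lambda)^{\alpha(F)}/\Delta}{Z}\le\Big(1+\frac M\lambda\Big)\mathbb P(v\in I\mid J)+\frac1\Delta.$$
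Average over $J$, and add Markov's inequality $\mathbb P(|I\cap N(v)|\ge s)\le\mathbb E|I\cap N(v)|/s$. Summing over $v$ yields
$$n\Big(1-\frac1\Delta\Big)\le\Big(1+\frac M\lambda+\frac\Delta s\Big)\mathbb E|I|.$$
Finally, $1+M/\lambda=o(\eta\Delta)$ and $\Delta/s\le(1+\delta+o(1))\eta\Delta$. ∎
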